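\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Low-energy scattering without a virial condition]{Classical scattering at low energies without a virial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For negative slowly decaying potentials we construct the orbits with given
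initial position, direction of escape and energy $\lambda\geq0$, and the
associated solutions of the eikonal equation. Derezi\'nski and Skibsted did
this in narrow cones, under a virial condition and further inequalities for
the radial part of the potential. We remove all these inequalities, weaken
the decay of the non-radial part to a Dini condition, prove uniqueness, and
show that every unbounded orbit of energy $\lambda\geq 0$ eventually belongs
to the family. Within a natural symbol class the remaining hypotheses cannot
be weakened. We also determine the critical half-opening of the cones, which
is $\pi$ for a homogeneous leading term, and the optimal H\"older exponent at
$\lambda=0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the mixed problem of two-body classical scattering, in
which one prescribes the initial position, the energy and the direction of
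escape of an orbit. Its solutions generate the phase functions of
Isozaki--Kitada type \cite{IK,DG}. At positive energy the problem is uniquely
solvable in any cone of half-opening less than $\pi$, outside a ball whose
radius depends on the energy, see \cite[Subsection 3.1]{DS2}. Derezi\'nski
and Skibsted \cite{DS1} solved it uniformly down to zero energy in
sufficiently narrow cones, and in \cite{DS2} they based a quantum scattering
theory at the threshold on this construction.

We first describe our results for the model class
\begin{equation}\label{eq:model}
V(x)=-Z|x|^{-\mu}+O(|x|^{-\mu-\epsilon});\quad x\in\R^d,\ d\geq2,
\end{equation}
where $0<\mu<2$, $Z,\epsilon>0$, and each derivative of the remainder gains a
factor $|x|^{-1}$. Given $x\in\R^d$, $\omega\in S^{d-1}$ and $\lambda\geq0$,
the mixed problem is to find $y(t)$, $t\geq1$, with
\begin{equation}\label{eq:mixed}
\begin{cases}
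\ddot y=-\nabla V(y),\quad \tfrac12\dot y^2+V(y)=\lambda,\\
y(1)=x,\\
|y(t)|\to\infty\ \text{ and }\ y(t)/|y(t)|\to\omega\ \text{ as }t\to+\infty.
\end{cases}
\end{equation}
Let
\[
\Gamma_{R,\alpha}(\omega)=\{x\in\R^d\mid |x|\geq R,\ \angle(x,\omega)\leq\alpha\}.
\]
We show that for \emph{every} $\alpha<\pi$ there is an $R$, independent of
$\lambda\geq0$, such that for $x\in\Gamma_{R,\alpha}(\omega)$ the problem
\eqref{eq:mixed} has exactly one solution staying in the cone and outside a
fixed large ball. The value $\alpha=\pi$ is impossible. The initial velocity
$F(x,\omega,\lambda)=\dot y(1)$ is a gradient in $x$ and obeys uniform symbol
estimates. As a function of $\lambda\geq0$ it is H\"older continuous, with
critical exponent
\begin{equation}\label{eq:beta}
\beta_*=\min\Big(1,\ \frac1\mu-\frac12,\ \frac\epsilon\mu\Big).
\end{equation}
In \cite{DS1} the cone is narrow, uniqueness is left open for non-radial
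potentials, and continuity at $\lambda=0$ is proved without a modulus.

Our main point concerns general potentials $V=V_1(r)+V_2(x)$, $r=|x|$. In
\cite{DS1} the radial part $V_1$ is a symbol comparable to $-r^{-\mu}$ and
obeys the virial condition
\begin{equation}\label{eq:virial}
rV_1'(r)\leq-(2-\tilde\epsilon)V_1(r)\quad\text{for some }\tilde\epsilon>0,
\end{equation}
while $V_2$ decays faster by a power. For $V_2\neq0$ two inequalities of
Hardy type are added, and the classification of orbits uses a third
inequality \cite[Conditions 2.2 and 2.3]{DS1}. We need none of these four
inequalities. We assume only that $V_1$ is a bounded negative symbol, that
$r^\mu|V_1|$ is almost increasing for some $\mu<2$, and that $V_2/V_1$ is a
symbol of size $w(r)$, where $w$ is nonincreasing and
$\int^\infty w(r)\,\d r/r<\infty$. We then prove the following.
\begin{enumerate}[\quad\normalfont (a)]
\item The radial part determines an angle $\alpha_*\in(0,\pi]$ such that
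\eqref{eq:mixed} is uniquely solvable, with estimates uniform in
$\lambda\geq0$, in cones of half-opening $\alpha<\alpha_*$ (Theorem
\ref{thm:main}). This fails for $\alpha>\alpha_*$, whatever $V_2$ is
(Proposition \ref{prop:converse}).
\item The field $F$ is the gradient of a solution of the eikonal equation,
and every unbounded orbit of energy $\lambda\geq0$ is eventually one of its
integral curves (Theorems \ref{thm:eikonal} and \ref{thm:class}).
\item Asymptotic spherical symmetry is necessary, and neither the condition
on $r^\mu|V_1|$ nor the integrability of $w$ can be weakened (Proposition
\ref{prop:symmetry} and Theorem \ref{thm:iff}).
\end{enumerate}
For instance, $V_1=-r^{-\mu}\exp(B\sin\ln r)$ and $w=(\ln(2r))^{-2}$ are
allowed for all $B$. If $B>2-\mu$, this $V_1$ has circular zero-energy orbits
of arbitrarily large radius.

The virial condition is assumed in the low-energy theories of
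\cite{FS,DS2,Sk} and in the recent work \cite{IT}. Our results are classical,
and we make no claim about its role in the quantum problem. The papers
\cite{CS,Sk} allow small non-radial perturbations of the same order as $V_1$.
They construct phases of spherical type, and their orbits need not have
asymptotic directions. For the homogeneous $N$-body potential, related
results on parabolic motions in narrow cones, including uniqueness among
confined motions, are in \cite{MMS,YZ}.

The method of \cite{DS1} compares perturbed and unperturbed orbits at equal
times, which is where the Hardy inequalities enter. We compare them at equal
radii, in scale invariant variables like those of McGehee \cite{Mc}, and we
invert the map from initial to final directions. The virial condition is
replaced by the observation that an integrated form of it holds automatically
on a sequence of spheres. This is the idea of the rising sun lemma of
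F.~Riesz and of the lemma of Pliss \cite{Pl}.

We proceed in the following order. Section \ref{sec:cond} contains the
hypotheses. In Section \ref{sec:asymp} we show that asymptotic directions
exist and depend smoothly on the data. Section \ref{sec:radial} treats radial
potentials and introduces $\alpha_*$. The general mixed problem is solved in
Section \ref{sec:mixed}. Section \ref{sec:eikonal} gives the phases and the
classification of orbits, and Section \ref{sec:nec} shows that the hypotheses
are needed.

\section{Conditions}\label{sec:cond}

Throughout, $d\geq2$ and $V$ is real, smooth and bounded on $\R^d$. For
$r=|x|\geq1$ we write $V(x)=V_1(r)+V_2(x)$ with smooth terms. The following
condition is in force in Sections \ref{sec:asymp}--\ref{sec:eikonal}.

\begin{cond}\label{cond:main}\leavevmode
\begin{enumerate}[\quad\normalfont (1)]
\item\label{c1} $V_1$ is negative and bounded, and
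$|V_1^{(j)}(r)|\leq C_jr^{-j}|V_1(r)|$ for all $j$.
\item\label{c2} There are $\mu\in(0,2)$ and $c>0$ such that
\[
\rho^\mu|V_1(\rho)|\geq c\,r^\mu|V_1(r)|;\quad \rho\geq r\geq1.
\]
\item\label{c3} There is a positive nonincreasing function $w$ on
$[1,\infty)$, tending to zero, such that for all multiindices $\gamma$
\[
|\partial_x^\gamma V_2(x)|\leq C_\gamma\,w(r)\,r^{-|\gamma|}|V_1(r)|.
\]
\item\label{c4} $\delta(r):=\int_r^\infty w(\rho)\rho^{-1}\d\rho$ is finite.
\end{enumerate}
\end{cond}

The next condition is used only in Subsection \ref{sub:energy}. It is what
remains of \cite[Condition 2.1]{DS1} when \eqref{eq:virial} is deleted.

\begin{cond}\label{cond:power}
Condition \ref{cond:main} holds with $w(r)=r^{-\epsilon}$, $\epsilon>0$, and
$cr^{-\mu}\leq-V_1(r)\leq Cr^{-\mu}$.
\end{cond}

We write $x=\e^\tau\theta$ with $\theta\in S^{d-1}$, and put
\[
a=1-\frac\mu2,\qquad g=\sqrt{2\lambda-2V_1(r)},\qquad n(\tau)=\ln(rg).
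\]
Derivatives of $n$ are denoted by $n_\tau$, $n_{\tau\tau}$. We have
$\e^{2n}=2\lambda r^2+2r^2|V_1|$. Treating the two terms separately, we get
from \eqref{c2} a constant $K\geq1$ such that for all $\lambda\geq0$
\begin{equation}\label{eq:growth}
\e^{n(\tau_1)-n(\tau_2)}\leq K\e^{-a(\tau_2-\tau_1)};\quad\tau_2\geq\tau_1\geq0.
\end{equation}
Fix $R_1$ such that $|V_2|\leq|V_1|/2$ for $r\geq R_1$, and define there
\[
p=-2V_2/g^2,\qquad b=\tfrac r2\nabla_x\ln(1+p).
\]
The speed at energy $\lambda$ is $g\sqrt{1+p}$.

The symbol $\partial$ stands for any product of $\partial_\tau$, of
$\lambda\partial_\lambda$ (if $\lambda>0$), and of coordinate derivatives in
variables ranging over $S^{d-1}$, for a fixed finite atlas. By \eqref{c1} and
\eqref{c3},
\begin{equation}\label{eq:symbols}
\partial n=O(1)\ \text{ ($\partial$ of positive order)},\qquad
\partial p=O(w),\qquad\partial b=O(w).
\end{equation}
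Constants in estimates may depend on $\partial$, but not on $\lambda$ or on
the initial data.

We use the following consequence of the Arzel\`a--Ascoli theorem, cf.
\cite[Remarks 4.7]{DS1}, and refer to it as \emph{interpolation}. If smooth
functions converge pointwise and their derivatives of each order are locally
uniformly bounded, then the limit is smooth and all derivatives converge
locally uniformly. We also use that a function on a half-line with a finite
limit and a bounded second derivative has first derivative tending to zero.

\section{Asymptotic normalized velocity}\label{sec:asymp}

\subsection{Equations of motion}
Consider an orbit of energy $\lambda\geq0$ in the region $r\geq R_1$. Put
$y=\e^\tau\theta$ and $v=\dot y/|\dot y|$, and introduce a new time $s$ by
$\d s=|\dot y|\,\d t/|y|$. Along orbits a prime denotes $\d/\d s$. Let
$\Pi_v$ be the orthogonal projection onto $v^\perp$. Newton's equation gives
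$v'=\Pi_v\,r\nabla\ln\sqrt{2\lambda-2V}$, so it is the case $\kappa=1$ of
\begin{equation}\label{eq:system}
\tau'=v\cdot\theta,\qquad\theta'=\Pi_\theta v,\qquad
v'=\Pi_v\big((n_\tau-1)\theta+\kappa b\big).
\end{equation}
We consider all $\kappa\in[0,1]$, and from now on $\partial$ may also contain
$\partial_\kappa$. Solutions with $\kappa=0$ are the orbits for $V_1$. We call
them \emph{unperturbed}; they are defined in $r\geq1$.

Let $\psi=\angle(v,\theta)\in[0,\pi]$ and $\ell=v\wedge\theta$, where
$\xi\wedge\eta$ is the matrix $\xi\eta^T-\eta\xi^T$. Then
$\theta'=\ell\theta$ and $|\ell|=|\theta'|=\sin\psi$. By \eqref{eq:system},
\begin{equation}\label{eq:ell}
(\e^n\ell)'=\kappa\,\e^n(\Pi_vb)\wedge\theta.
\end{equation}
An unperturbed orbit is planar, and along it
\begin{equation}\label{eq:unpert}
\tau'=\cos\psi,\qquad\psi'=-n_\tau\sin\psi,\qquad
L:=\e^n\sin\psi\ \text{ is constant}.
\end{equation}

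Since $|\tau'|\leq1$, the flow maps of \eqref{eq:system} for times
$s\in[0,T]$ are defined for $r\geq\e^TR_1$. By \eqref{eq:symbols} and
Gronwall's inequality, their derivatives $\partial$ of positive order are
$O(1)$, and those containing $\partial_\kappa$ are $O(w(\e^{-T}r))$. The
constants depend on $T$. We call these the \emph{finite time bounds}.

\subsection{Escape to infinity}
Put $\psi_0=\arcsin\frac1{4K}$. Initial data with $\psi<\psi_0$ and radius
$r_0=\e^{\tau_0}\geq R_2$ are called \emph{outgoing}. Here $R_2\geq R_1$ is a
large constant, fixed by the proofs of Lemma \ref{lem:out} and Proposition
\ref{prop:Omega}. With $\sigma=\tau-\tau_0$, let
\begin{equation}\label{eq:m}
m(\sigma)=\e^{-a\sigma}+\int_0^\sigma\e^{-a(\sigma-u)}w(r_0\e^u)\,\d u.
\end{equation}

\begin{lemma}\label{lem:out}
A solution of \eqref{eq:system} with outgoing data has $\psi<\pi/6$ for all
$s\geq0$, and $|\ell|\leq Cm(\sigma)$. The vectors $\theta$ and $v$ converge
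to a common limit as $\sigma\to\infty$, uniformly in the data, $\lambda$ and
$\kappa$. Moreover
\begin{equation}\label{eq:length}
\int_0^\infty|\theta'|\,\d s\leq C\big(\psi(0)+\delta(r_0)\big).
\end{equation}
\end{lemma}

\begin{proof}
As long as $\psi\leq\pi/6$ we have $\tau'\geq\sqrt3/2$, and \eqref{eq:ell}
and \eqref{eq:growth} give
\begin{equation}\label{eq:ellbound}
|\ell|\leq K\e^{-a\sigma}|\ell(0)|
+C\int_0^\sigma\e^{-a(\sigma-u)}w(r_0\e^u)\,\d u.
\end{equation}
The right side is at most $\frac14+Cw(r_0)/a$, which is less than $\frac12$
for large $R_2$. So $\psi$ never reaches $\pi/6$. Integration of
\eqref{eq:ellbound} yields \eqref{eq:length}. Finally, $m$ is bounded by its
value for $r_0=1$, which is integrable and tends to zero.
\end{proof}

\begin{prop}\label{prop:escape}
Let $y(t)$ be an orbit of energy $\lambda\geq0$ which is unbounded for
$t\geq1$. Then its data are outgoing at all large times, $|y(t)|\to\infty$,
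and $y/|y|$ and $\dot y/|\dot y|$ converge to a common limit.
\end{prop}

\begin{proof}
By \eqref{eq:growth} the function $n(\tau)-a\tau/2$ tends to $+\infty$, so it
attains a minimum on every right half-line. Hence there are arbitrarily large
$\tau_*$ with
\begin{equation}\label{eq:sun}
n(\tau)-n(\tau_*)\geq\tfrac a2(\tau-\tau_*)\quad\text{for all }\tau\geq\tau_*.
\end{equation}
In particular $n_\tau(\tau_*)>0$. Take such a $\tau_*>\ln|y(1)|$. When $y$
first reaches the sphere $\tau=\tau_*$, it has $\psi\leq\pi/2$.

Consider the unperturbed orbit with the same data. It starts outwards, since
$\tau''=n_\tau(\tau_*)>0$ in the case $\psi=\pi/2$. By \eqref{eq:unpert} and
\eqref{eq:sun} it then obeys $\sin\psi\leq\e^{-a(\tau-\tau_*)/2}$, and so
$\tau'\geq(1-\e^{-a(\tau-\tau_*)})^{1/2}$. Define $\sigma_0$ by
$\e^{-a\sigma_0/2}=\sin(\psi_0/2)$. The unperturbed orbit reaches
$\tau_*+\sigma_0$, with $\psi\leq\psi_0/2$, within the time
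\[
T=\int_0^{\sigma_0}(1-\e^{-a\sigma})^{-1/2}\d\sigma<\infty.
\]
This time does not depend on $\tau_*$. If $\tau_*$ is large, the finite time
bounds show that $y$ has outgoing data at the same value of $s$. Now apply
Lemma \ref{lem:out}.
\end{proof}

\subsection{Dependence of the asymptotic direction on data}
Let $\cU_T$ be the set of data $(x,v,\lambda)$ whose unperturbed orbit has
$\psi\leq\psi_0/2$ at some time $s\in[0,T]$.

\begin{prop}\label{prop:Omega}
Fix $T\geq0$. For data in $\cU_T$ with $r=|x|$ large enough, and for
$\kappa\in[0,1]$, the solution of \eqref{eq:system} stays in
$|y|\geq\e^{-T}r$ and has an asymptotic direction
$\Omega_\kappa(x,v,\lambda)=\lim\theta$. Near such data $\Omega_\kappa$ is
smooth in $(x,v,\kappa)$, with derivatives jointly continuous up to
$\lambda=0$, and it is smooth in all variables for $\lambda>0$. Moreover
\begin{equation}\label{eq:Omega}
\partial\Omega_\kappa=O(1),\qquad
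\partial\partial_\kappa\Omega_\kappa=O\big(\delta(\e^{-T-1}r)\big).
\end{equation}
The direction $\Omega^\rho_\kappa$ of the point where the solution meets the
sphere $|y|=\rho$ converges to $\Omega_\kappa$ as $\rho\to\infty$, locally
uniformly with all $(x,v)$-derivatives.
\end{prop}

\begin{proof}
For large $r$ the finite time bounds show that the flow for a fixed time
$s\leq T$ maps a neighbourhood of the data to outgoing data. Note also that
$w(\rho)\leq\delta(\rho/\e)$. By the chain rule it therefore suffices to
treat outgoing data, with $\delta(r_0)$ on the right of \eqref{eq:Omega}.

We use $\sigma$ as time. Since $v=\ell\theta+(1-|\ell\theta|^2)^{1/2}\theta$,
the equations become
\begin{equation}\label{eq:integral}
\begin{aligned}
\theta(\sigma)&=\theta(0)+\int_0^\sigma X(\theta,\ell)\,\d u,\\
\ell(\sigma)&=k(\sigma,0)\ell(0)
+\kappa\int_0^\sigma k(\sigma,u)\,Y(\tau_0+u,\theta,\ell)\,\d u,
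\end{aligned}
\end{equation}
where $k(\sigma,u)=\e^{n(\tau_0+u)-n(\tau_0+\sigma)}$ and
\[
X=(1-|\ell\theta|^2)^{-1/2}\ell\theta,\qquad
Y=(1-|\ell\theta|^2)^{-1/2}(\Pi_vb)\wedge\theta.
\]
We regard $\theta$ and $\ell$ as Euclidean variables, extending $b$
homogeneously of degree zero in $\theta$. Along the solution all derivatives
of $X$ are bounded, and $X$ and its pure $\theta$-derivatives are
$O(|\ell|)$. All derivatives of $Y$ are $O(w(r_0\e^u))$, and
$\partial k=O(\e^{-a(\sigma-u)})$.

Put $\|\ell\|=\sup_\sigma|\ell|+\int|\ell|\,\d\sigma$. Convolution with
$\e^{-a\sigma}$ is bounded from $L^1(0,\infty)$ to this norm. We claim that
\begin{equation}\label{eq:claim}
\sup_\sigma|\partial\theta|+\|\partial\ell\|=
\begin{cases}O(1)&\text{for all }\partial,\\
O(\delta(r_0))&\text{if $\partial$ contains }\partial_\kappa.\end{cases}
\end{equation}
Here $\partial$ acts on the data and parameters at fixed $\sigma$. For order
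zero this is Lemma \ref{lem:out}. For positive order we differentiate
\eqref{eq:integral} and isolate the terms containing $\partial\theta$ or
$\partial\ell$:
\begin{equation}\label{eq:linear}
\begin{aligned}
|\partial\theta(\sigma)|&\leq B_1+C\int_0^\sigma
\big(|\ell||\partial\theta|+|\partial\ell|\big)\,\d u,\\
|\partial\ell(\sigma)|&\leq B_2(\sigma)+C\int_0^\sigma\e^{-a(\sigma-u)}
w(r_0\e^u)\big(|\partial\theta|+|\partial\ell|\big)\,\d u.
\end{aligned}
\end{equation}
The constant $C$ does not depend on $\partial$, and $B_1,B_2$ bound the
remaining terms. Take the norm of the second inequality over $[0,\sigma]$.
If $R_2$ is large, the term with $|\partial\ell|$ on the right can be
absorbed, and
\[
\|\partial\ell\|_{[0,\sigma]}\leq2\|B_2\|
+C\int_0^\sigma w(r_0\e^u)|\partial\theta|\,\d u.
\]
Insert this into the first inequality. Since $|\ell|+w(r_0\e^u)$ has a
uniformly bounded integral, Gronwall's inequality gives
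\begin{equation}\label{eq:apriori}
\sup_\sigma|\partial\theta|+\|\partial\ell\|\leq C(B_1+\|B_2\|).
\end{equation}

We estimate $B_1$ and $B_2$ by induction on the order. Apart from
$\partial\theta(0)$, each term of $B_1$ is the integral of a product of
bounded factors, one of which is $O(|\ell|)$ or a lower order derivative of
$\ell$. So $B_1=O(1)$. Apart from
$\partial(k(\sigma,0)\ell(0))=O(\e^{-a\sigma})$, each term of $B_2$ is
bounded by a multiple of the integral in \eqref{eq:m}, whose norm is
$O(\delta(r_0))$. If $\partial$ contains $\partial_\kappa$, the two initial
terms vanish, and each product in $B_1$ has a lower order factor containing
$\partial_\kappa$. This proves \eqref{eq:claim}.

The function $\theta(\sigma)$ is continuous in all data and parameters,
including at $\lambda=0$, and it converges uniformly by Lemma \ref{lem:out}.
So \eqref{eq:claim} and interpolation give the statements on $\Omega_\kappa$.
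By \eqref{eq:integral}, derivatives which also involve $\sigma$ are bounded
as well. Interpolation therefore applies to
$\Omega^\rho_\kappa=\theta(\ln\rho-\tau_0)$.
\end{proof}

\section{Mixed problem for radial potentials}\label{sec:radial}

In this section all orbits are unperturbed. The angle swept out by the orbit
with data $(r,\psi,\lambda)$ is
\[
\Theta(r,\psi,\lambda)=\int_0^\infty\sin\psi(s)\,\d s.
\]
For $R>1$ let $\cK(R,\alpha)$ be the set of data whose orbit stays in
$|y|\geq R$ and has $\Theta\leq\alpha$. This set is forward invariant, and it
is closed by Fatou's lemma. On each of its orbits $\sin\psi$ is integrable
and has a bounded derivative, so it tends to zero. As $|y|\geq R$, it follows
that $\psi\to0$.

If $\sup_s\psi(s)<\pi/2$, then \eqref{eq:unpert} gives
$\Theta=\int_\tau^\infty L(\e^{2n}-L^2)^{-1/2}\d\tilde\tau$, where
$L=\e^{n(\tau)}\sin\psi$. Since $n_\tau$ is bounded,
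\begin{equation}\label{eq:dTheta1}
\partial_\psi\Theta=\e^{n(\tau)}\cos\psi\int_\tau^\infty
\e^{2n}(\e^{2n}-L^2)^{-3/2}\d\tilde\tau\geq c\cos\psi.
\end{equation}
Every orbit in $\cK(R,\alpha)$ eventually has $\psi<\psi_0$, and from then on
$\sin\psi<1/4$. Hence near each point of $\cK(R,\alpha)$ the function
$\Theta$ is continuous, and smooth in $(r,\psi)$.

\begin{defn}\label{def:regular}
An angle $\alpha\in(0,\pi)$ is \emph{regular} if there are $R>1$ and $c>0$
such that
\[
\psi\leq\pi-c\quad\text{and}\quad\partial_\psi\Theta\geq c
\qquad\text{on }\cK(R,\alpha).
\]
The supremum of the regular angles is denoted by $\alpha_*$.
\end{defn}

Clearly every angle in $(0,\alpha_*)$ is regular. Put $q=-rV_1'/V_1$ and
\[
A=\max\Big(1,\ \limsup_{r\to\infty}\big(1-\tfrac q2\big)\Big).
\]
If $V_1$ is nondecreasing, then $A=1$. For such radial potentials the angle
$\pi/2$ already occurs in \cite[Proposition 4.1]{DS1}.

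\begin{prop}\label{prop:angle}
We have $\alpha_*\geq\pi/(2A)$. If $q$ has a limit at infinity, in particular
for the class \eqref{eq:model}, then $\alpha_*=\pi$.
\end{prop}

\begin{proof}
With $Q=|V_1|/(\lambda+|V_1|)\in(0,1]$ we have
\begin{equation}\label{eq:ntau}
n_\tau=1-\tfrac12Qq,\qquad
n_{\tau\tau}=\tfrac12q^2Q(1-Q)-\tfrac12Q\,\partial_\tau q.
\end{equation}
Let $A'>A$. For large $R$ we have $n_\tau\leq A'$ in $r\geq R$, so
$-\psi'\leq A'\sin\psi$. Since $\psi\to0$,
\begin{equation}\label{eq:psi}
\psi\leq A'\alpha\quad\text{on }\cK(R,\alpha).
\end{equation}
If $A'\alpha<\pi/2$, then \eqref{eq:dTheta1} shows that $\alpha$ is regular.
This proves the first claim.

Suppose that $q$ converges. By \eqref{c1} and \eqref{c2} the limit lies in
$[0,\mu]$, and $\partial_\tau q\to0$. Fix $\alpha<\pi$ and a small $\eta>0$.
By \eqref{eq:ntau}, for large $R$ we have
\[
\tfrac a2\leq n_\tau\leq1+\eta,\qquad n_{\tau\tau}\geq-\eta
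\qquad\text{for }r\geq R,\ \lambda\geq0.
\]
By \eqref{eq:psi}, $\psi\leq(1+\eta)\alpha\leq(\alpha+\pi)/2$ on
$\cK(R,\alpha)$. Regard $h=1/n_\tau$ as a function of $n$. Along an orbit
$\psi$ decreases to zero, so we may use it as the variable of integration:
\begin{equation}\label{eq:Thetah}
\Theta=\int_0^\psi h\Big(n(\tau)+\ln\frac{\sin\psi}{\sin\chi}\Big)\d\chi,
\qquad
\partial_\psi\Theta=h(n(\tau))+\cot\psi\int_0^\psi\frac{\d h}{\d n}\,\d\chi.
\end{equation}
Here $h\geq(1+\eta)^{-1}$, and $\d h/\d n=-n_{\tau\tau}/n_\tau^3$ is bounded
and at most $8\eta/a^3$. For $\pi/2\leq\psi\leq(\alpha+\pi)/2$ the factor
$\cot\psi$ is nonpositive and bounded, so $\partial_\psi\Theta\geq1/2$ if
$\eta$ is small. The same holds for $\pi/2-c_1\leq\psi\leq\pi/2$ with a small
$c_1>0$, because $\cot\psi$ is then small. For $\psi\leq\pi/2-c_1$ we use
\eqref{eq:dTheta1}.
\end{proof}

For a regular angle $\alpha_1$, with $R$ as in Definition \ref{def:regular},
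let $\cD$ be the set of all $(x,v,\lambda)$ with
$(|x|,\angle(v,x),\lambda)\in\cK(R,\alpha_1)$.

\begin{lemma}\label{lem:radial}
There is $T$ such that $\cD\subset\cU_T$. For large $|x|$ the following
holds.
\begin{enumerate}[\quad\normalfont (1)]
\item Points of $\cD$ with $\Theta<\alpha_1$ are interior points of $\cD$.
\item $\Omega_0(x,\cdot,\lambda)$ maps $\{v\mid(x,v,\lambda)\in\cD\}$
diffeomorphically onto the cap $\{\omega\mid\angle(x,\omega)\leq\alpha_1\}$,
and the inverse of its differential is uniformly bounded.
\item On $\cD$ we have $\angle(x,\Omega_0)=\Theta$ and
$c\psi\leq\Theta\leq C\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=\min(c,\psi_0/2)$ and $T=\alpha_1/\sin\eta$, with $c$ from
Definition \ref{def:regular}. An orbit in $\cD$ has $\psi\leq\pi-c$ at all
times. If $\psi>\eta$ on $[0,T]$, it would have $\Theta>\alpha_1$. So
$\cD\subset\cU_T$. For $|x|>\e^TR$ this orbit and all nearby ones stay in
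$|y|>R$. Near its data, membership in $\cD$ is thus equivalent to
$\Theta\leq\alpha_1$, which gives (1).

For fixed $r$ and $\lambda$, the values of $\psi$ occurring in $\cD$ form a
closed subset of $[0,\pi-c]$ containing $0$. Since $\partial_\psi\Theta>0$,
this set contains a left neighbourhood of each of its positive elements. It
is therefore an interval $[0,\psi_*]$, and $\Theta(\psi_*)=\alpha_1$ by (1).
If $v=\cos\psi\,\theta+\sin\psi\,\xi$ with a unit vector $\xi\perp\theta$,
then
\begin{equation}\label{eq:Omega0}
\Omega_0=\cos\Theta\,\theta+\sin\Theta\,\xi.
\end{equation}
By \eqref{eq:Omega} we have $c\leq\partial_\psi\Theta\leq C$, and (3)
follows. The singular values of $\d_v\Omega_0$ are $\partial_\psi\Theta$ and,
if $d\geq3$, $\sin\Theta/\sin\psi$. Both are bounded below, because
$c\psi\leq\Theta\leq\alpha_1<\pi$. This gives (2).
\end{proof}

\begin{example}\label{ex:pi}
For $V=-r^{-\mu}$ and $\lambda=0$, \eqref{eq:Thetah} gives $\Theta=\psi/a$.
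If $x=-r\omega$ with $r$ large, every $v$ with $\psi=a\pi$ yields a solution
of \eqref{eq:mixed}. So uniqueness fails for the half-opening $\pi$.
\end{example}

\begin{example}\label{ex:sharp}
The bound $\pi/(2A)$ is the best possible for each $A\geq1$, even under
\eqref{eq:virial}. Fix $\alpha\in(\pi/(2A),\pi)$ and a small $\zeta>0$. Choose
smooth periodic functions $h_j\leq A^{-1}+4$, with minimum $A^{-1}$ and mean
$\bar h_j>1$, which converge almost everywhere to
$A^{-1}+4\cdot1_{[\ln\cos\zeta,0]}$. This is possible if the periods tend to
infinity. Define $n$ by $\d\tau/\d n=h_j(n)$, and let
$V_1=-\frac12\e^{2n-2\tau}$. This potential is a symbol comparable to
$-r^{-\mu}$ with $\mu=2-2/\bar h_j$. It obeys \eqref{eq:virial} and has the
prescribed value of $A$.

Take $\lambda=0$ and any large radius at which $n$ is a multiple of the
period. By \eqref{eq:Thetah} and dominated convergence, as $j\to\infty$ the
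values of $\Theta$ at $\psi=\pi/2+\zeta$ and $\psi=\pi/2+2\zeta$ tend to
\[
\frac{\pi/2+\zeta}A+8\zeta\qquad\text{and}\qquad
\frac{\pi/2+2\zeta}A+8(2-\sqrt3)\zeta+O(\zeta^3),
\]
respectively. For small $\zeta$ the second number is smaller than the first,
and both are less than $\alpha$. So for large $j$ the function $\Theta$ takes
some value below $\alpha$ twice. Hence $\alpha$ is not regular, and
\eqref{eq:mixed} has two solutions in the cone of half-opening $\alpha$ for
arbitrarily distant initial points.
\end{example}

\section{Mixed problem in the general case}\label{sec:mixed}

\subsection{Existence, uniqueness and estimates}

\begin{thm}\label{thm:main}
Suppose Condition \ref{cond:main}, and let $0<\alpha<\alpha_*$. There are
$R_0$, $c_0\in(0,1)$ and a field $F(x,\omega,\lambda)$, defined for
$\omega\in S^{d-1}$, $x\in\Gamma_{R_0,\alpha}(\omega)$ and $\lambda\geq0$,
with the following properties.
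\begin{enumerate}[\quad\normalfont (1)]
\item\label{t1} The orbit $y(t)=y(t;x,\omega,\lambda)$ with $y(1)=x$ and
$\dot y(1)=F(x,\omega,\lambda)$ solves \eqref{eq:mixed} and stays in
$\Gamma_{c_0|x|,\alpha}(\omega)$. It is the only solution of \eqref{eq:mixed}
which stays in $\Gamma_{c_0R_0,\alpha}(\omega)$. Whenever $|y(t)|\geq R_0$ we
have $\dot y(t)=F(y(t),\omega,\lambda)$. If $\alpha<\pi/(2A)$, then $|y(t)|$
is increasing.
\item\label{t2} $F$ is smooth in $(x,\omega)$, with derivatives jointly
continuous up to $\lambda=0$, and it is smooth in all variables for
$\lambda>0$. Let $F_\rad$ be the field for $V_2=0$. For all $j,\nu,\gamma$
(with $j=0$ if $\lambda=0$),
\begin{align}
(\lambda\partial_\lambda)^j\partial_\omega^\nu\partial_x^\gamma F
&=O\big(r^{-|\gamma|}g\big),\label{eq:F1}\\
(\lambda\partial_\lambda)^j\partial_\omega^\nu\partial_x^\gamma(F-F_\rad)
&=O\big(\delta(c_0r)\,r^{-|\gamma|}g\big),\label{eq:F2}\\
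c\,\angle(x,\omega)\leq\angle(F_\rad,x)&\leq C\,\angle(x,\omega).\label{eq:F3}
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\alpha_1\in(\alpha,\alpha_*)$, taking $\alpha_1<\pi/(2A)$ if
$\alpha<\pi/(2A)$. Let $\cD$ and $T$ be as in Lemma \ref{lem:radial}. Put
$c_0=\e^{-T-1}$ and $R_0=R'/c_0$, where $R'$ is large.

\emph{Construction.} Let $x\in\Gamma_{R',\alpha}(\omega)$. By
\eqref{eq:Omega} and Lemma \ref{lem:radial}, the map
$G=\Omega_\kappa\circ\Omega_0^{-1}$ on the cap of radius $\alpha_1$ about
$x/|x|$ differs from the identity by $O(\delta(c_0r))$ in $C^1$. Any solution
of $G(\omega')=\omega$ is therefore close to $\omega$. A ball of fixed size
about $\omega$ lies inside the cap, and in a chart on it
$\omega'\mapsto\omega+\omega'-G(\omega')$ is a contraction. So there is
exactly one $v_\kappa=v_\kappa(x,\omega,\lambda)$ with
\begin{equation}\label{eq:implicit}
(x,v_\kappa,\lambda)\in\cD,\qquad\Omega_\kappa(x,v_\kappa,\lambda)=\omega.
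\end{equation}
These data are interior to $\cD$, and $(\d_v\Omega_\kappa)^{-1}$ is uniformly
bounded there. By the implicit function theorem, $v_\kappa$ has the
smoothness and continuity properties of $\Omega_\kappa$. Repeated
differentiation of \eqref{eq:implicit} and of
$\partial_\kappa v_\kappa=-(\d_v\Omega_\kappa)^{-1}\partial_\kappa\Omega_\kappa$
gives
\[
\partial v_\kappa=O(1),\qquad\partial\partial_\kappa v_\kappa=O(\delta(c_0r)).
\]
Put $F=g\sqrt{1+p}\;v_1$ and $F_\rad=gv_0$. Then \eqref{eq:F1} and
\eqref{eq:F2} follow from \eqref{eq:symbols}, and \eqref{eq:F3} follows from
Lemma \ref{lem:radial}.

For the remaining steps we note the following.
\begin{itemize}
\item[$(*)$] If $(x,v,\lambda)\in\cD$, $\Omega_1(x,v,\lambda)=\omega$ and
$x\in\Gamma_{R',\alpha}(\omega)$, then $v=v_1(x,\omega,\lambda)$ and the data
are interior to $\cD$.
\end{itemize}

\emph{Invariance.} Let $x\in\Gamma_{R_0,\alpha}(\omega)$, and let $y$ start
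with velocity $F$. By Proposition \ref{prop:Omega} it solves \eqref{eq:mixed}
and stays in $|y|\geq c_0|x|\geq R'$. Consider the largest time interval,
starting at $s=0$, on which its data are in $\cD$ and
$\angle(y,\omega)\leq\alpha$. This interval is closed. Suppose it has a
finite right endpoint. By $(*)$ the data stay in $\cD$ a little longer, so
$\angle(y,\omega)=\alpha$ at the endpoint. There
$v=v_0+O(\delta(c_0R'))$, and by \eqref{eq:Omega0}
\[
(\theta\cdot\omega)'=\sin\angle(v_0,\theta)\,\sin\alpha+O(\delta(c_0R')).
\]
This is positive for large $R'$, because
$c\alpha\leq\angle(v_0,\theta)\leq\pi-c$. So the angle decreases and the
interval can be extended, a contradiction. Now $(*)$ gives $\dot y=F(y)$. If
$\alpha_1<\pi/(2A)$, then $\psi<\pi/2$ on $\cD$ by \eqref{eq:psi}, provided
$R$ in the definition of $\cD$ is chosen large. Hence $|y|$ increases.

\emph{Uniqueness.} Let $y$ be any solution of \eqref{eq:mixed} staying in
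$\Gamma_{R',\alpha}(\omega)$. By Proposition \ref{prop:escape} it has
$\psi\to0$. So its data are in $\cD$ at all large times, by Lemma
\ref{lem:out} with $\kappa=0$. Let $s_0\geq0$ be the infimum of the times
after which they stay in $\cD$. Since $\cD$ is closed, the data at $s_0$ are
in $\cD$, and by $(*)$ they are interior. Hence $s_0=0$, and $(*)$ gives
$\dot y(1)=F(x,\omega,\lambda)$.
\end{proof}

\begin{remark}
For $w=r^{-\epsilon}$ the gain in \eqref{eq:F2} is $r^{-\epsilon}$, for every
$\epsilon>0$. It cannot be improved, since $|F|^2-|F_\rad|^2=-2V_2$. In
\cite[Proposition 6.8]{DS1} the gain is $r^{-\epsilon'}$ with
$\epsilon'<\min(\epsilon,(2-\mu)/4)$.
\end{remark}

The next result shows that $\alpha_*$ is the critical angle for every $V_2$.

\begin{prop}\label{prop:converse}
Let $0<\alpha<\pi$. Suppose that a field $F$, continuously differentiable in
$\omega$ and with $\partial_\omega F=O(g)$, satisfies Theorem \ref{thm:main}
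\eqref{t1} for some $R_0$ and $c_0$. Then $\alpha\leq\alpha_*$.
\end{prop}

\begin{proof}
An unperturbed orbit with $\psi=\pi$ has $\tau'=-1$. By the finite time
bounds, an orbit starting far out with $\psi$ close to $\pi$ therefore enters
$|y|<c_0|x|$. So there is $c_1>0$ such that $\angle(F,x)\leq\pi-2c_1$ for
large $|x|$.

Let $\alpha'<\alpha$, let $0<\eta\leq\min(c_1,\psi_0/2)$ be small, and put
$T=\alpha'/\sin\eta$. Consider an unperturbed orbit in $\cK(R,\alpha')$, and
a point $(x,v)$ on it from which on $\psi\leq\pi-c_1$. Starting there, it has
$\psi\leq\eta$ at some time $s\leq T$. By the finite time bounds and
\eqref{eq:length}, the orbit for $V$ with the same data obeys
\[
\int_0^\infty|\theta'|\,\d s\leq\alpha'+C\eta+o(1)\quad\text{as }R\to\infty,
\]
with $C$ independent of $\eta$. Fix $\eta$ and then $R$ such that this is
less than $\alpha$ and $\e^{-T}R>R_0$. The orbit for $V$ then stays in
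$\Gamma_{R_0,\alpha}(\Omega_1)$, and the same is true for nearby $v$.
Uniqueness gives, for all these $v$,
\begin{equation}\label{eq:inverse}
v=(F/|F|)\big(x,\Omega_1(x,v,\lambda),\lambda\big).
\end{equation}
In particular $\psi\leq\pi-2c_1$ at the chosen point. Since $\psi\to0$, a
continuity argument backwards in time shows that every point of the
unperturbed orbit may be chosen.

Differentiating \eqref{eq:inverse} shows that $(\d_v\Omega_1)^{-1}$ is
uniformly bounded. By \eqref{eq:Omega}, so is $(\d_v\Omega_0)^{-1}$ for large
$R$, and hence $|\partial_\psi\Theta|\geq c$. Along the orbit
$\partial_\psi\Theta$ is continuous, and it is eventually positive by
\eqref{eq:dTheta1}. Thus $\alpha'$ is regular.
\end{proof}

Existence alone requires no cone. We obtain it from limits of minimizing
geodesics, a classical device used for the $N$-body problem in \cite{MV}.

\begin{prop}
If $\lambda\geq0$ and $V<\lambda$ on $\R^d$, then \eqref{eq:mixed} has a
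solution for all $x\in\R^d$ and $\omega\in S^{d-1}$.
\end{prop}

\begin{proof}
The Jacobi metric $2(\lambda-V)\d x^2$ is complete, since
$g\geq cr^{-\mu/2}$. Its geodesics are the reparametrized orbits of energy
$\lambda$. Let $y_j$ be an orbit which minimizes length from $x$ to
$j\omega$. Along a subsequence the initial velocities converge. The limiting
orbit $y$ minimizes length on every compact interval, so it is unbounded. By
Proposition \ref{prop:escape} it has outgoing data at some time, and so has
$y_j$ for large $j$. The asymptotic directions of $y_j$ converge to that of
$y$, by continuity of $\Omega_1$ on outgoing data. They also converge to
$\omega$, because $y_j$ later passes through $j\omega$ and the convergence in
Lemma \ref{lem:out} is uniform.
\end{proof}

\subsection{Dependence on the energy}\label{sub:energy}
Recall from \eqref{eq:beta} that $\beta_*=\min(1,a/\mu,\epsilon/\mu)$. We say
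that there is a \emph{resonance} if at least two of these three numbers equal
$\beta_*$.

\begin{thm}\label{thm:holder}
Suppose Condition \ref{cond:power}. Let $0<\beta\leq\beta_*$, with
$\beta<\beta_*$ if there is a resonance. Then for $0\leq\lambda_1\leq\lambda$
the field of Theorem \ref{thm:main} satisfies
\[
\big|\partial_\omega^\nu\partial_x^\gamma
\big(F(x,\omega,\lambda)-F(x,\omega,\lambda_1)\big)\big|
\leq Cr^{-|\gamma|}g\,\big(r^\mu(\lambda-\lambda_1)\big)^\beta,
\]
where $g$ is taken at energy $\lambda$. For all $\mu$ and $\epsilon$ there is
a potential of the form \eqref{eq:model} for which this fails for every other
$\beta>0$.
\end{thm}

\begin{proof}
Let $\lambda>0$ and $E(r)=\lambda^{\beta-1}r^{\mu\beta}$. Then
\[
g^{-2}\leq C\min(\lambda^{-1},r^\mu)\leq CE(r).
\]
We have $\partial\partial_\lambda n=O(g^{-2})$, and
$\partial\partial_\lambda p$ and $\partial\partial_\lambda b$ are
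$O(wg^{-2})$. So $\partial\partial_\lambda$ applied to a finite time flow map
is $O(E)$.

Next we repeat the induction for \eqref{eq:claim} with one factor
$\partial_\lambda$, claiming the bound $O(E(r_0))$. The terms of $B_1$ and
$B_2$ in which $\partial_\lambda$ falls on $\theta$ or $\ell$ are covered by
the induction hypothesis. Those in which it falls on $k$ or $Y$ belong to
$B_2$ and are bounded by a multiple of
\begin{equation}\label{eq:source}
m(\sigma)\min\big(\lambda^{-1},r_0^\mu\e^{\mu\sigma}\big).
\end{equation}
If $\beta<1$, our assumption on $\beta$ gives
$m\leq C\e^{-\mu\beta\sigma}$. The function
$\e^{-\mu\beta\sigma}\min(\lambda^{-1},r_0^\mu\e^{\mu\sigma})$ on $\R$ has
maximum $E(r_0)$ and decays exponentially on both sides of the maximum point.
If $\beta=1$, then $m\leq C\e^{-\mu'\sigma}$ for some $\mu'>\mu$. In both
cases \eqref{eq:source} has norm $O(E(r_0))$, and \eqref{eq:apriori} closes
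the induction.

Thus $\partial\partial_\lambda\Omega_1=O(E)$, and \eqref{eq:implicit} gives
$\partial\partial_\lambda F=O(gE)$. Integration in $\lambda$ and continuity
at $\lambda=0$ prove the estimate.

For the last claim let $V=-r^{-\mu}(1+r^{-\epsilon}x_2/r)$ for $r\geq1$. The
$(x_1,x_2)$-plane is invariant. In this plane let $\varphi$ be the polar
angle, and take $\psi$ with a sign. With $U=\ln|V|$ and
$Q=|V|/(\lambda+|V|)$, the equations are
\[
\tau'=\cos\psi,\quad\varphi'=\sin\psi,\quad\psi'=-\sin\psi+QH;\qquad
H=\tfrac12(U_\varphi\cos\psi-U_\tau\sin\psi).
\]
Fix a zero-energy orbit starting at $\varphi=0$ with $r=r_0$ large and
$\psi>0$ small. By \eqref{eq:ellbound} and \eqref{eq:length}, $\varphi$ and
$\psi$ stay small, so the orbit belongs to the family of Theorem
\ref{thm:main}. Its angular momentum is initially positive and has
$s$-derivative at least $cr^{a-\epsilon}$. Hence $\sin\psi\geq cr^{-a}$, and
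\begin{equation}\label{eq:H}
H\geq c(r^{-\epsilon}+r^{-a}),\qquad
H\geq cr^{-a}\ln r\ \text{ if }a=\epsilon.
\end{equation}

Let $\Phi_\lambda(\tau,\varphi,\psi)$ be the polar angle of $\Omega_1$ at
energy $\lambda$. By \eqref{eq:dTheta1} and \eqref{eq:Omega},
$\partial_\psi\Phi_\lambda\geq c$ along our orbit. Since $\Phi_\lambda$ is
conserved by the flow of energy $\lambda$, its derivative along our orbit is
$(1-Q)H\,\partial_\psi\Phi_\lambda$. By \eqref{eq:length} its limit along the
orbit is $\Phi_0$. At the initial point we therefore have
\[
\Phi_0-\Phi_\lambda\geq c\int_{r_0}^\infty\min(1,\lambda r^\mu)\,H\,\frac{\d r}r.
\]
For small $\lambda$, \eqref{eq:H} shows that this is at least
$c\lambda^{\beta_*}$, and at least $c\lambda^{\beta_*}|\ln\lambda|$ if there
is a resonance. Let $x$ and $\omega$ be the initial point and the asymptotic
direction of the orbit. Since $\Omega_1$ is Lipschitz in $v$,
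\eqref{eq:implicit} gives the same lower bounds for
$|v_1(x,\omega,\lambda)-v_1(x,\omega,0)|$, and hence for
$|F(x,\omega,\lambda)-F(x,\omega,0)|$.
\end{proof}

\section{Phase functions}\label{sec:eikonal}

We keep the assumptions and notation of Theorem \ref{thm:main}.

\subsection{Eikonal equation}

\begin{thm}\label{thm:eikonal}
There is a unique function $\phi^+(x,\omega,\lambda)$ on the domain of $F$
with $\nabla_x\phi^+=F$ and
$\phi^+(R_0\omega,\omega,\lambda)=\sqrt{2\lambda}R_0$. It solves
\[
\tfrac12(\nabla_x\phi^+)^2+V(x)=\lambda,
\]
and all its $(x,\omega)$-derivatives are jointly continuous up to
$\lambda=0$. In particular, the graph of $F(\cdot,\omega,\lambda)$ is
Lagrangian.
\end{thm}

\begin{proof}
Fix $\omega$, $\lambda$ and an interior point of
$\Gamma_{R_0,\alpha}(\omega)$. By Proposition \ref{prop:Omega} and the
implicit function theorem, for large $\rho$ the equation
$\Omega_1^\rho(x,v^\rho(x),\lambda)=\omega$ has a smooth solution $v^\rho$ on
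a fixed neighbourhood of this point, and $v^\rho\to v_1$ uniformly there. Put
$F^\rho=\sqrt{2\lambda-2V}\,v^\rho$.

The orbits with data $(x,F^\rho(x))$ have energy $\lambda$ and all arrive at
the point $\rho\omega$, at a time depending smoothly on $x$. Let $W(x)$ be
the Jacobi length $\int\dot y^2\,\d t$ of the arc from $x$ to $\rho\omega$.
The first variation formula gives $\nabla W=-F^\rho$. So $F^\rho\cdot\d x$ is
closed, and hence so is the limit $F\cdot\d x$.

Since $\alpha<\pi$, the set $\Gamma_{R_0,\alpha}(\omega)$ is contractible,
and $\phi^+$ exists. To compute it, integrate along the ray from $R_0\omega$
to $|x|\omega$ and then along the shortest great circle arc to $x$. These
paths depend smoothly on $(x,\omega)$, which gives the regularity. The
eikonal equation is the energy constraint.
\end{proof}

By time reversal, $\phi^-(x,\omega,\lambda)=-\phi^+(x,-\omega,\lambda)$ is
the corresponding incoming phase on $\Gamma_{R_0,\alpha}(-\omega)$.

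\subsection{Classification of unbounded orbits}

\begin{thm}\label{thm:class}
Let $x(t)$ be an orbit of energy $\lambda\geq0$ which is unbounded as
$t\to+\infty$. Then $\omega^+=\lim x(t)/|x(t)|$ exists, and for all large $T$
and all $t\geq T$
\[
x(t)=y(t-T+1;x(T),\omega^+,\lambda),\qquad
\dot x(t)=\nabla_x\phi^+(x(t),\omega^+,\lambda).
\]
The analogous statement holds for $t\to-\infty$, with $\phi^-$ and
$\omega^-=-\lim x(t)/|x(t)|$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:escape} the limit exists, and the orbit eventually
stays in $\Gamma_{R_0,\alpha}(\omega^+)$. Apply the uniqueness statement of
Theorem \ref{thm:main}, and then Theorem \ref{thm:eikonal}.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

Spiralling zero-energy orbits for particular non-radial potentials are
described in \cite[Example 3.5]{DS1} and \cite[Section 2]{Sk}. We first show
that asymptotic symmetry is always necessary. In this section the numbers
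\eqref{c1}--\eqref{c4} refer to the parts of Condition \ref{cond:main}.

\begin{prop}\label{prop:symmetry}
Suppose that $V<0$ and
$|\partial_x^\gamma V|\leq C_\gamma r^{-|\gamma|}|V|$ for $r\geq1$ and all
$\gamma$. Suppose also that, for a dense set of directions $\omega$, the
problem \eqref{eq:mixed} with $\lambda=0$ has a solution for some $x$. Then
the spherical mean $V_1$ of $V$ satisfies \eqref{c1}, and $V_2=V-V_1$
satisfies \eqref{c3} for some $w$.
\end{prop}

\begin{proof}
The field $P=\frac r2\nabla\ln|V|$ and all its derivatives in $(\tau,\theta)$
are bounded. At zero energy $v'=\Pi_vP$, so all $s$-derivatives of $\theta$
and $v$ are bounded along an escaping orbit. If $\theta\to\omega$, then
$\theta'\to0$, that is, $|v\cdot\theta|\to1$. Since $\tau\to+\infty$, we get
$v\to\omega$, and then $v'\to0$. Therefore $\Pi_\omega P(\e^\tau\omega)\to0$
as $\tau\to\infty$.

By density and equicontinuity this holds uniformly in $\omega\in S^{d-1}$. So
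the oscillation of $\ln|V|$ on large spheres tends to zero, and $V/V_1\to1$.
The bounds \eqref{c1} follow by averaging. Thus $V/V_1$ has bounded
derivatives in $(\tau,\theta)$, and by interpolation they all tend to zero.
Let $w_j$ be a positive nonincreasing majorant, tending to zero, of the
derivatives of $V/V_1-1$ of order $j$. Then $w=\sum_j2^{-j}w_j/w_j(1)$ has
the required property.
\end{proof}

\begin{thm}\label{thm:iff}
Let $V_1$ satisfy \eqref{c1}, and let $w$ be positive, nonincreasing and tend
to zero. The following are equivalent.
\begin{enumerate}[\quad\normalfont (i)]
\item For every $V_2$ satisfying \eqref{c3}, the conclusions of Theorem
\ref{thm:main} hold for some $\alpha\in(0,\pi)$.
\item \eqref{c2} and \eqref{c4} hold.
\end{enumerate}
More precisely, if \eqref{c2} holds and \eqref{c4} fails, there is a $V_2$
satisfying \eqref{c3} for which zero-energy orbits have at most two
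asymptotic directions.
\end{thm}

\begin{proof}
Theorem \ref{thm:main} and Proposition \ref{prop:angle} show that (ii)
implies (i).

Assume (i), and take $V_2=0$ and $\lambda=0$. Fix a small value
$\Theta_0>0$ of $\angle(x,\omega)$. By \eqref{eq:F3} the initial value of
$\sin\psi$ is bounded below, uniformly in $\tau=\ln|x|$. The solution is
planar, turns monotonically and stays in the cone, so it sweeps out exactly
the angle $\Theta_0$. Since $|\tau'|\leq1$, \eqref{eq:unpert} gives
\[
\Theta_0=\int_0^\infty L\e^{-n}\,\d s\geq c\,\e^{n(\tau)}J(\tau);\qquad
J(\tau)=\int_\tau^\infty\e^{-n}\,\d\tilde\tau.
\]
So $J\leq C\e^{-n}=-C\,\d J/\d\tau$ for large $\tau$, and therefore
$J(\tau_2)\leq\e^{-(\tau_2-\tau_1)/C}J(\tau_1)$ for large
$\tau_1\leq\tau_2$. Also $J\geq c\,\e^{-n}$, because $n_\tau$ is bounded.
Hence \eqref{eq:growth} holds at $\lambda=0$ for some $a\in(0,1)$, and this
is \eqref{c2}. (This step is the classical equivalence of Bari and Stechkin
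\cite{BS}.)

It remains to prove the last assertion. Choose
$0\leq\chi\in C_c^\infty(0,1)$ with integral $1$, and put
$\tilde w(\tau)=\int\chi(u)w(\e^{\tau+u})\,\d u$. All derivatives of
$\tilde w$ are $O(w(\e^\tau))$, and $\int^\infty\tilde w\,\d\tau=\infty$. Let
$e_1$ be a unit vector, and set
\[
V=V_1\exp\big(2\tilde w(\tau)\,e_1\cdot\theta\big);\quad r\geq1.
\]
Then $V_2=V-V_1$ satisfies \eqref{c3}. Suppose that a zero-energy orbit
escapes with $\theta\to\omega\neq\pm e_1$. As in the preceding proof,
$\tau'\to1$. Put $\e^N=r\sqrt{-2V}$. The angular momentum
$M=\dot y\wedge y=\e^N\ell$ satisfies
\[
M'=\e^N\tilde w\;e_1\wedge\theta.
\]
By \eqref{c2} we have $N\to\infty$, so
$I(s)=\int_{s_0}^s\e^N\tilde w\,\d\tilde s\to\infty$. Consequently
$M=I\,(e_1\wedge\omega+o(1))$. With $\xi=\Pi_\omega e_1\neq0$ we obtain
\[
\theta'=\e^{-N}M\theta=\e^{-N}I\,(\xi+o(1)).
\]
Since $N'$ is bounded, it follows that
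$\xi\cdot\theta'\geq c\int_{s-1}^s\tilde w\,\d\tilde s$ for large $s$. The
right side is not integrable in $s$, which contradicts $|\theta|=1$. So only
$\pm e_1$ can be asymptotic directions.
\end{proof}

\begin{remark}
The necessity of \eqref{c4} refers to the whole class defined by the majorant
$w$. An individual potential whose non-radial part oscillates may behave
better. We have also not decided the endpoint $\alpha=\alpha_*$ when
$\alpha_*<\pi$.
\end{remark}

\begin{thebibliography}{MMS}

\bibitem[BS]{BS} N. K. Bari and S. B. Stechkin, \emph{Best approximations and
differential properties of two conjugate functions}, Trudy Moskov. Mat.
Obshch. \textbf{5} (1956), 483--522.

\bibitem[CS]{CS} J. Cruz-Sampedro and E. Skibsted, \emph{Global solutions to
the eikonal equation}, arXiv:1102.0649.

\bibitem[DG]{DG} J. Derezi\'nski and C. G\'erard, \emph{Scattering theory of
classical and quantum $N$-particle systems}, Springer, Berlin, 1997.

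\bibitem[DS1]{DS1} J. Derezi\'nski and E. Skibsted, \emph{Classical
scattering at low energies}, Perspectives in Operator Algebras and
Mathematical Physics, Theta, 2008, 51--83. Numbering as in
arXiv:math-ph/0604042.

\bibitem[DS2]{DS2} J. Derezi\'nski and E. Skibsted, \emph{Quantum scattering
at low energies}, J. Funct. Anal. \textbf{257} (2009), 1828--1920. Numbering
as in arXiv:0712.0195.

\bibitem[FS]{FS} S. Fournais and E. Skibsted, \emph{Zero energy asymptotics
of the resolvent for a class of slowly decaying potentials}, Math. Z.
\textbf{248} (2004), 593--633.

\bibitem[IK]{IK} H. Isozaki and H. Kitada, \emph{Modified wave operators with
time-independent modifiers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{32} (1985), 77--104.

\bibitem[IT]{IT} K. Ito and T. Tagawa, \emph{Low energy resolvent estimates
for slowly decaying attractive potentials}, arXiv:2601.01102.

\bibitem[MV]{MV} E. Maderna and A. Venturelli, \emph{Viscosity solutions and
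hyperbolic motions: a new PDE method for the $N$-body problem}, Ann. of Math.
\textbf{192} (2020), 499--550.

\bibitem[Mc]{Mc} R. McGehee, \emph{Triple collision in the collinear
three-body problem}, Invent. Math. \textbf{27} (1974), 191--227.

\bibitem[MMS]{MMS} R. Moeckel, R. Montgomery and H. S\'anchez Morgado,
\emph{Free time minimizers for the three-body problem}, Celest. Mech. Dyn.
Astron. \textbf{130} (2018).

\bibitem[Pl]{Pl} V. A. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn.
\textbf{8} (1972), 268--282.

\bibitem[Sk]{Sk} E. Skibsted, \emph{Renormalized two-body low-energy
scattering}, arXiv:1203.6197.

\bibitem[YZ]{YZ} P. Yang and S. Zhang, \emph{Strong stable manifolds and
uniqueness of parabolic rays in the Newtonian $N$-body problem},
arXiv:2610.14972.

\end{thebibliography}

\end{document}
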